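\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Lp}{\mathcal L^p}
\newcommand{\E}{\mathscr E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf An Elementary Proof of the Integrability Classification of the Critical Systems for Optimal Sums of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potentials that optimize the sum of the first $m$ Sturm--Liouville eigenvalues on an $L^p$ ball are governed by a Hamiltonian system with $m$ degrees of freedom, which is polynomial when the conjugate exponent is an integer $k\ge2$. Tian and Zhang proved that this system is meromorphically integrable exactly when $k=2$ or all of its $m$ parameters coincide. Their proof combines differential Galois theory, Kimura's classification of hypergeometric equations and Kovacic's algorithm.

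We give a short proof that needs none of these tools. Along one suitably chosen orbit, the linearized angular momentum tends to zero at the equilibrium and, for $k\ge3$, grows at most logarithmically at infinity. Integrability would make a product of such functions grow like a positive power. We also treat the integrable cases, repeated parameters included, and the derivation of the system.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020)}: Primary 37J30; Secondary 34L15, 34M35, 70H07.

{\bf Keywords:} Sums of eigenvalues, Critical system, Meromorphic integrability, Monodromy, Fuchsian equation.}

\section{Introduction}

Bounds for sums of eigenvalues have been a central topic of spectral theory since the work of Li and Yau \cite{LY}. In one dimension, the search for sharp bounds leads to systems of ordinary differential equations, and one would like to know when these can be integrated.

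Let $\Omega=[0,1]$, $p\in(1,\infty)$, $p^*=p/(p-1)$ and $\Lp=L^p(\Omega,\R)$. For $q\in\Lp$, let $\lambda_1(q)<\lambda_2(q)<\cdots$ be the eigenvalues of
\[
-\psi''+q\psi=\lambda\psi,\qquad \psi(0)=\psi(1)=0.
\]
Fix $m\ge2$ and $r>0$, put $\E_m=\lambda_1+\dots+\lambda_m$ and $B_{p,r}=\{q\in\Lp:\|q\|_p\le r\}$, and consider
\begin{equation}\label{opt}
\E_m^-=\min_{q\in B_{p,r}}\E_m(q),\qquad \E_m^+=\max_{q\in B_{p,r}}\E_m(q).
\end{equation}
Tian and Zhang \cite{TZ} reduced these problems to a \emph{critical system}.

\begin{thm}[\cite{TZ}]\label{crit}
For each sign $\e=\pm$, the value $\E_m^\e$ is attained. For every optimizing potential $q^\e$ there are real numbers $\mu_i$ and non-trivial solutions $u_i$ of
\begin{equation}\label{cs}
-u_i''+\e\Big(\sum_{j=1}^mu_j^2\Big)^{p^*-1}u_i=\mu_iu_i,\qquad i=1,\dots,m,
\end{equation}
such that
\begin{itemize}
\item[\rm(i)] $u_i(0)=u_i(1)=0$ for all $i$;
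\item[\rm(ii)] $q^\e=\e\big(\sum_i u_i^2\big)^{p^*-1}$ and $\int_\Omega\big(\sum_i u_i^2\big)^{p^*}\dx=r^p$;
\item[\rm(iii)] $\E_m^\e=\mu_1+\dots+\mu_m$.
\end{itemize}
\end{thm}

When $p^*=k$ is an integer, \eqref{cs} is the polynomial Hamiltonian system
\begin{equation}\label{sys}
u_i'=v_i,\qquad v_i'=-\mu_iu_i+\e\Big(\sum_{j=1}^mu_j^2\Big)^{k-1}u_i,\qquad i=1,\dots,m,
\end{equation}
with
\[
H=\frac12\sum_{i=1}^m(v_i^2+\mu_iu_i^2)-\frac{\e}{2k}\Big(\sum_{j=1}^mu_j^2\Big)^k .
\]
We regard it as a system on $\C^{2m}$ with complex time $t$. It is \emph{meromorphically integrable}, in the sense of Liouville, if it has $m$ functionally independent meromorphic first integrals, $H$ among them, that are pairwise in involution. The main result of \cite{TZ} is the following classification.

\begin{thm}[\cite{TZ}]\label{main}
Let $k\ge2$ be an integer, $\e=\pm$ and $(\mu_1,\dots,\mu_m)\in\R^m$. System \eqref{sys} is meromorphically integrable if and only if its parameters appear in the following table.
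\begin{center}\rm
\begin{tabular}{|c|c|c|c|}
\hline
Case&$k$&$(\mu_1,\dots,\mu_m)$&Additional first integrals\\ \hline
1&$k=2$&arbitrary&see Proposition \ref{garnier}\\ \hline
2&$k\ge3$&$\mu_1=\dots=\mu_m$&$u_1v_j-u_jv_1$, $2\le j\le m$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Pairwise involution is left implicit in \cite{TZ}, but it is required by the criterion used there and cannot be dropped (Remark \ref{inv}). The integrals displayed in Case 2 do not commute when $m\ge3$, so we also provide a commuting family.

For $m=2$, $\e=-$ and $k=2n$, the canonical substitution $(u_2,v_2)\mapsto({\rm i}u_2,-{\rm i}v_2)$ gives the following consequence. As noted in \cite{TZ}, it settles a conjecture of Tian, Wei and Zhang \cite{TWZ} on eigenvalue gaps.

\begin{cor}[\cite{TZ}]
If $n\ge2$ and $\mu_1\ne\mu_2$, the system with Hamiltonian
\[
\tfrac12(v_1^2-v_2^2+\mu_1u_1^2-\mu_2u_2^2)+\tfrac1{4n}(u_1^2-u_2^2)^{2n}
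\]
is not meromorphically integrable.
\end{cor}

The difficulty in Theorem \ref{main} is the non-integrability. The proof in \cite{TZ}, which is the only one we know of, computes differential Galois groups along two orbits. For $\mu_1\mu_2\ne0$ it uses Kimura's theorem \cite{Ki}, with its table of fifteen families, once for each orbit. For $\mu_1\mu_2=0$ it meets an irregular singularity and runs Kovacic's algorithm \cite{Ko}.

Our proof uses one of these orbits and has no cases. It rests on two choices. We take the orbit on the axis where $|\mu_i|$ is \emph{largest}, and we take as unknown the linearized \emph{angular momentum} instead of the normal displacement. Then the local exponents have positive real parts at the finite singular points and are non-negative at infinity. These signs alone exclude integrability, so no monodromy or Galois group has to be determined.

Several ingredients are classical. The monodromy criterion is due to Ziglin \cite{Zi} and Morales-Ruiz and Ramis \cite{MR}; see also \cite{BCRS}. Passing from the orbit to a punctured sphere follows Yoshida \cite{Yo}, as in \cite{TZ}. Our change of unknown is a Darboux transformation \cite{Da}. Comparing the exponents of a product of solutions is the idea behind the degree condition in Kovacic's algorithm \cite{Ko}. What we add is the observation that, after the two choices above, this comparison fails for all products at once. The case $k=2$ goes back to Garnier \cite{Ga} and to D.~V. and G.~V. Choodnovsky \cite{CC}.

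Section \ref{pre} states the two general facts that we use. Section \ref{ded} proves Theorem \ref{crit}, and Section \ref{int} treats the integrable cases. The new argument is in Section \ref{non}, which depends only on Section \ref{pre}. The Appendix recalls the proof of the monodromy criterion, in a form free of differential Galois theory.

\section{Preliminaries}\label{pre}

\subsection{The monodromy criterion}

Let $\Gamma$ be a connected complex phase curve, containing no equilibrium, of a holomorphic Hamiltonian system on $\C^{2m}$. Continuing solutions of the variational equation along loops in $\Gamma$ defines its \emph{monodromy group}. A group is \emph{virtually abelian} if it has an abelian subgroup of finite index.

\begin{thm}[\cite{Zi,MR}]\label{zmr}
If the system has $m$ functionally independent meromorphic first integrals in involution in a connected neighbourhood of $\Gamma$, then the monodromy group of the variational equation along $\Gamma$ is virtually abelian.
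\end{thm}

This is a weak form of the Morales--Ramis theorem, since the monodromy group lies in the differential Galois group. A direct proof is in the Appendix.

\subsection{Fuchsian equations}

Consider an equation $w_{zz}+A(z)w_z+B(z)w=0$ with rational coefficients, all of whose singular points on the Riemann sphere are regular. At a singular point use the coordinate $\zeta=z-a$, or $\zeta=1/z$ at infinity. The \emph{exponents} $s_1,s_2$ are the roots of the indicial equation obtained by substituting $w=\zeta^s$. By the method of Frobenius \cite[Chapter X]{WW}, every solution satisfies
\begin{equation}\label{frob}
w=O\big(|\zeta|^{\sigma}\log(1/|\zeta|)\big),\qquad \sigma=\min(\re s_1,\re s_2),
\end{equation}
as $\zeta\to0$ with $\arg\zeta$ bounded.

\section{Deduction of the critical systems}\label{ded}

Let $E_i$ be the $L^2$-normalized eigenfunctions of $q$, and put $\rho_q=\sum_{i\le m}E_i^2$. Ky Fan's principle \cite{Fa} states that $\E_m(q)$ is the minimum of
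\[
J(q,\Psi)=\sum_{i=1}^m\int_\Omega(\psi_i'^2+q\psi_i^2)\dx
\]
over all $L^2$-orthonormal $m$-tuples $\Psi=(\psi_1,\dots,\psi_m)$ in $H_0^1(\Omega)$. As $\lambda_m<\lambda_{m+1}$, the minimizers are the orthonormal bases of the span of $E_1,\dots,E_m$. Each of them has $\sum_i\psi_i^2=\rho_q$. The next lemma is known (compare \cite{Zh}).

\begin{lem}\label{weak}
If $q_l\rightharpoonup q$ in $\Lp$, then $\E_m(q_l)\to\E_m(q)$, and $\rho_{q_l}\to\rho_q$ uniformly.
\end{lem}

\begin{proof}
Let $\Psi_l$ and $\Psi$ be minimizers for $q_l$ and $q$. Then $J(q_l,\Psi_l)\le J(q_l,\Psi)\to\E_m(q)$. Since $\|\psi\|_\infty^2\le2\|\psi\|_2\|\psi'\|_2$ on $H^1_0$, the $\Psi_l$ are bounded in $H_0^1$. So every subsequence has a further subsequence that converges weakly in $H_0^1$ and uniformly to an orthonormal tuple $\Psi_*$. Along it,
\[
J(q,\Psi_*)\le\liminf\E_m(q_l)\le\limsup\E_m(q_l)\le\E_m(q).
\]
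Hence $\Psi_*$ is a minimizer for $q$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The ball $B_{p,r}$ is weakly sequentially compact, so by Lemma \ref{weak} optimizers exist. Let $q=q^\e$ be one. For $\tilde q\in B_{p,r}$ and $0<s\le1$ put $q_s=q+s(\tilde q-q)$. Testing each of $q$, $q_s$ with a minimizer for the other gives
\[
\int_\Omega(\tilde q-q)\rho_{q_s}\dx\le\frac{\E_m(q_s)-\E_m(q)}{s}\le\int_\Omega(\tilde q-q)\rho_q\dx .
\]
Letting $s\to0$, we see that $q$ maximizes $\tilde q\mapsto\e\int_\Omega\tilde q\rho_q\dx$ on $B_{p,r}$. By the equality case of H\"older's inequality, $\|q\|_p=r$ and $q=\e(c\rho_q)^{p^*-1}$ for some $c>0$. Now $u_i=\sqrt c\,E_i$ and $\mu_i=\lambda_i(q)$ satisfy \eqref{cs} and (i)--(iii), because $(p^*-1)p=p^*$.
\end{proof}

\section{Complete integrability}\label{int}

The angular momenta $L_{ij}=u_iv_j-u_jv_i$ satisfy
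\begin{equation}\label{ang}
L_{ij}'=(\mu_i-\mu_j)u_iu_j .
\end{equation}
Divide $\{1,\dots,m\}$ into \emph{blocks} according to the value of $\mu_i$. For each index $l$ that is not the first of its block $B$, take the usual partial sum
\[
C_l=\sum_{i,j\in B,\ i<j\le l}L_{ij}^2 .
\]
The function $L_{ij}$ generates the simultaneous rotation of $\bu$ and $\bv$ in the $(i,j)$-plane. So $C_l$ commutes with every function invariant under the rotations of the coordinates $\{i\in B:i\le l\}$. In particular, the $C_l$ commute with $H$ and with one another.

Let $\Sigma$ be the affine subspace on which $u_b=1$ for the first index $b$ of each block, all other $u_i$ vanish, and $\bv$ is free. On $\Sigma$,
\begin{equation}\label{slice}
L_{bj}=v_j\quad(j\in B,\ j>b),\qquad C_l=\sum_{j\in B,\ b<j\le l}v_j^2 .
\end{equation}

\begin{prop}\label{equal}
If $\mu_1=\dots=\mu_m$, then $H,C_2,\dots,C_m$ are independent first integrals in involution. The first integrals $H,L_{12},\dots,L_{1m}$ are also independent.
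\end{prop}

\begin{proof}
Only independence remains to be checked. It follows from \eqref{slice}, since $H=\frac12\sum_i v_i^2+\text{const}$ on $\Sigma$.
\end{proof}

\begin{prop}\label{garnier}
Let $k=2$ and $R=\sum_ju_j^2$. For each block $B$ put
\[
F_B=\sum_{i\in B}\Big(v_i^2+\mu_iu_i^2-\frac\e2Ru_i^2+\frac\e2\sum_{j\notin B}\frac{L_{ij}^2}{\mu_i-\mu_j}\Big).
\]
The $F_B$ and the $C_l$ together are $m$ independent first integrals in involution, and $\sum_BF_B=2H$.
\end{prop}

\begin{proof}
The identity $\sum_BF_B=2H$ is immediate. Suppose first that the $\mu_i$ are distinct, and write $F_i$ for $F_{\{i\}}$. By \eqref{sys},
\[
\Big(v_i^2+\mu_iu_i^2-\frac\e2Ru_i^2\Big)'=-\e\sum_ju_iu_jL_{ij},
\]
so $F_i'=0$ by \eqref{ang}.

For the involution we use a standard non-resonance argument. The $F_i$ are even in $\bv$, so $K=\{F_i,F_j\}$ is a polynomial first integral that is odd in $\bv$. Its lowest homogeneous part is a first integral of the linear system $u_l''=-\mu_lu_l$, $1\le l\le m$. Suppose that $\mu_l=\omega_l^2$, with $\omega_1,\dots,\omega_m>0$ rationally independent. Expanding in monomials in the variables $v_l\pm{\rm i}\omega_lu_l$ shows that every polynomial first integral of the linear system is a polynomial in the $v_l^2+\mu_lu_l^2$, hence even in $\bv$. Thus $K=0$. Such parameters are dense in $(0,\infty)^m$ and $K$ is rational in the $\mu_l$, so $K=0$ whenever the $\mu_l$ are distinct.

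For repeated parameters, $F_B$ is the limit of $\sum_{i\in B}F_i$ as distinct parameters tend to the given ones, because the terms with $i,j\in B$ cancel in pairs. So the $F_B$ commute with one another, and hence with $H$. They are invariant under rotations within each block, so they commute with the $C_l$. Finally, the lowest homogeneous parts of our $m$ functions are $\sum_{i\in B}(v_i^2+\mu_iu_i^2)$ and the $C_l$. These are independent by \eqref{slice}, and therefore so are the functions themselves.
\end{proof}

\begin{rem}\label{inv}\rm
For $m=4$ and $\mu_1=\mu_2=\mu_3\ne\mu_4$, the four first integrals $H,L_{12},L_{13},L_{23}$ are independent for every $k$. So Theorem \ref{main} would be false without involution in the definition of integrability.
\end{rem}

\section{Meromorphic non-integrability}\label{non}

\begin{prop}\label{nonint}
If $k\ge3$ and the $\mu_i$ are not all equal, then system \eqref{sys} is not meromorphically integrable.
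\end{prop}

\begin{proof}
Number the coordinates so that $|\mu_1|=\max_i|\mu_i|$ and $\mu_2\ne\mu_1$. Then
\begin{equation}\label{ratio}
\mu_1\ne0,\qquad -1\le\mu_2/\mu_1<1 .
\end{equation}

\emph{The orbit.} In the invariant plane $u_j=v_j=0$ ($j\ge2$), let $\Gamma$ be the curve $H=0$, $u_1\ne0$. In terms of $z=v_1/u_1$, its equation and the flow on it are
\[
\e u_1^{2k-2}=k(z^2+\mu_1),\qquad z'=(k-1)(z^2+\mu_1)\ne0 .
\]
Thus $z$ makes $\Gamma$ a finite unramified covering of $X=\C\setminus\{\pm a\}$, where $a^2=-\mu_1$. The covering is connected, because the zeros of $z^2+\mu_1$ are simple.

\emph{The angular momentum.} The variational equation along $\Gamma$ splits into $m$ scalar equations. The one for the variation $\xi$ of $u_2$ is
\begin{equation}\label{ve}
\xi''=(\e u_1^{2k-2}-\mu_2)\xi .
\end{equation}
Let $w=u_1\xi'-v_1\xi$, which is the linearization of $L_{12}$. Then
\[
w'=(\mu_1-\mu_2)u_1\xi,\qquad w''=(\mu_1-\mu_2)(w+2v_1\xi)=(\mu_1-\mu_2)w+2zw' .
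\]
With $z$ as the independent variable and $\nu=1/(k-1)$, this reads
\begin{equation}\label{fuchs}
w_{zz}+\frac{2(1-\nu)z}{z^2+\mu_1}\,w_z-\frac{\nu^2(\mu_1-\mu_2)}{(z^2+\mu_1)^2}\,w=0 .
\end{equation}
The substitution $(\xi,\xi')\mapsto(w,w')$ is single-valued on $\Gamma$, with determinant $(\mu_2-\mu_1)u_1^2\ne0$. So the monodromy group of \eqref{ve} on $\Gamma$ is a subgroup of finite index in the monodromy group of \eqref{fuchs} on $X$. If \eqref{sys} were integrable, both would be virtually abelian by Theorem \ref{zmr}.

\emph{The exponents.} Equation \eqref{fuchs} is Fuchsian. Its indicial equation is $s^2-\nu s+\frac{\nu^2}4(1-\mu_2/\mu_1)=0$ at $\pm a$, and $s(s-1+2\nu)=0$ at $\infty$. The exponents are therefore
\[
\frac\nu2\Big(1\pm\sqrt{\mu_2/\mu_1}\Big)\ \text{ at each of }a,\,-a,\qquad\quad 0,\ \frac{k-3}{k-1}\ \text{ at }\infty .
\]
The former have positive real parts by \eqref{ratio}, and the latter are non-negative because $k\ge3$. By Lemma \ref{key} below, the monodromy group of \eqref{fuchs} is not virtually abelian.
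\end{proof}

\begin{lem}\label{key}
Consider a second order Fuchsian equation with finite singular points $a_1,\dots,a_l$, where $l\ge1$. Suppose that the exponents at every $a_j$ have positive real parts, and that those at $\infty$ have non-negative real parts. Then the monodromy group is not virtually abelian.
\end{lem}

\begin{proof}
Suppose that it has an abelian subgroup of finite index. This subgroup has a common eigenvector, and the line it spans has a finite orbit $\C w_1,\dots,\C w_n$ under the whole group. The product $P=w_1\cdots w_n\not\equiv0$ is then multiplied by a non-zero constant under continuation along any loop. Hence
\[
P=Q(z)\prod_{j=1}^l(z-a_j)^{\alpha_j},
\]
with $\alpha_j\in\C$ and $Q$ single-valued and holomorphic on $\C\setminus\{a_1,\dots,a_l\}$. By \eqref{frob}, $Q$ has at most power growth at each $a_j$ and at $\infty$, so it is rational. After changing the $\alpha_j$ by integers, $Q$ is a polynomial with $Q(a_j)\ne0$ for all $j$.

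By \eqref{frob}, $P\to0$ along a ray into $a_j$, which forces $\re\alpha_j>0$. So along a ray to infinity $|P|$ grows like $|z|^d$, where $d=\deg Q+\sum_j\re\alpha_j>0$. But \eqref{frob} at $\infty$ gives $P=O(\log^n|z|)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{equal}, \ref{garnier} and \ref{nonint}.
\end{proof}

\begin{rem}\rm
The argument shows why the two integrable families are exceptional. If $k=2$, one exponent at infinity is $-1$. If $\mu_2=\mu_1$, one exponent at $\pm a$ is $0$.
\end{rem}

\appendix
\section{Proof of the monodromy criterion}

We recall the known proof of Theorem \ref{zmr}, following \cite{Zi,BCRS,MR}; see also \cite{Au}. Let $I_1,\dots,I_m$ be the first integrals and fix $x_0\in\Gamma$.

\smallskip
\noindent{\bf Step 1: leading terms.}
A non-zero meromorphic germ $f$ at $x_0$ has an expansion $f(x_0+sy)=s^d\big(f^\circ(y)+O(s)\big)$. Here $d=\ord f$, and $f^\circ\ne0$ is a rational function, homogeneous of degree $d$. The order of a meromorphic form is defined in the same way, by pulling it back under $y\mapsto x_0+sy$. If $\{f,g\}=0$, the lowest power of $s$ gives $\{f^\circ,g^\circ\}=0$.

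Following the flow along a loop of $\Gamma$ gives a symplectic germ $\Phi$ that fixes $x_0$ and preserves each $I_i$. Its differential at $x_0$ is the monodromy matrix of the loop. So for every non-zero $f$ in the algebra $\mathcal A=\C[I_1,\dots,I_m]$, the function $f^\circ$ is invariant under the monodromy group.

\smallskip
\noindent{\bf Step 2: Ziglin's lemma.}
Among the functionally independent tuples $f=(f_1,\dots,f_m)$ in $\mathcal A$, choose one that minimizes the non-negative integer
\[
\Delta=\ord(df_1\wedge\dots\wedge df_m)-\sum_i d_i,\qquad d_i=\ord f_i .
\]
We claim that the $f_i^\circ$ are algebraically, hence functionally, independent. Otherwise let $S$ be a non-zero polynomial of least degree with $S(f^\circ)=0$. We may take $S$ weighted homogeneous, of weight $e$ say, for the weights $d_i$. Choose $j$ with $S_j=\partial_jS\ne0$. By minimality $S_j(f^\circ)\ne0$, so $\ord S_j(f)=e-d_j$, whereas $\ord S(f)>e$. Replacing $f_j$ by $S(f)$ multiplies $df_1\wedge\dots\wedge df_m$ by $S_j(f)\neq0$. It therefore preserves independence and changes $\Delta$ by $e-\ord S(f)<0$, a contradiction.

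\smallskip
\noindent{\bf Step 3: commutativity.}
Let $G$ be the algebraic subgroup of ${\rm Sp}(2m,\C)$ that preserves $f_1^\circ,\dots,f_m^\circ$. It contains the monodromy group. Let $A,B$ lie in its Lie algebra, and let $\omega$ be the symplectic form. For generic $y$, the vectors $Ay$ and $By$ lie in $\bigcap_i\ker df_i^\circ(y)$. This subspace is Lagrangian, because the $f_i^\circ$ are independent and commute. Hence
\[
\omega([A,B]y,y)=2\,\omega(Ay,By)=0
\]
for all $y$. The bilinear form $\omega([A,B]\,\cdot\,,\cdot\,)$ is symmetric, so $[A,B]=0$. Thus the identity component of $G$ is abelian. It has finite index, as $G$ is algebraic, and the theorem follows. \qed

\end{document}
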